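# On the length generating function of walks confined to the positive octant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walks with steps in $\{0,\pm1\}^3$ confined to the positive octant are expected to have a non-D-finite length generating function when the associated group is infinite. The published proofs for genuinely three-dimensional models concern walks with a fixed endpoint, and require a closed form for an eigenvalue of a spherical triangle.

We prove non-D-finiteness for the series that counts *all* octant walks by length, with arbitrary positive weights. We assume that the projection of the model on a coordinate plane has an infinite group, and that the drift along the third axis is positive and dominant in an explicit sense. The series then has a singularity, not necessarily the dominant one, at which logarithms of unbounded degree occur. No eigenvalue and no irrationality statement is needed.

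A count by hand of the simplest case shows that the result covers more than 800 000 of the 11 074 225 unweighted models. Models with a negative drift, and the 19 unsolved models with a finite group, are not covered.

## 1. Introduction

A basic question about a family of lattice walks is whether its generating function is *D-finite*, that is, solves a linear differential equation with polynomial coefficients. For walks with small steps in the quadrant, the series that records the length and the endpoint is D-finite exactly when a certain group of birational maps is finite [4, 5, 6, 20]. This remains true with weights [9, 17].

Bostan, Bousquet-Mélou, Kauers and Melczer [3] took up the same question in the octant $\mathbb N^3$. Their experiments concern univariate series, first of all the *length generating function* $O(1,1,1;t)$. They found no differential equation when the group appeared to be infinite, and asked for proofs of non-D-finiteness. The experiments were extended to larger step sets in [1], and the groups were studied in [11, 19].

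The proofs published since then follow [5]: the number of walks returning to the origin has an irrational critical exponent, which D-finiteness forbids. In the octant this exponent comes from an eigenvalue of a spherical triangle [8, 2]. The method works for models of dimension two [11], for most Hadamard models with an infinite group and for a few exceptional ones [2]. Otherwise the eigenvalue is only known numerically [7], and its arithmetic nature is unknown (see also [18]). For the total number of walks, exponential rates are known [15, 16], but we know of no non-D-finiteness result for a general class of three-dimensional models.

The aim of this article is to prove such a result. We regard the octant as a quadrant problem in $x$ and $y$, perturbed by the walks that leave through the face $z=-1$. We cannot compute this perturbation, and we show that there is no need to. It is enough that it be analytic at the critical point of the quadrant problem, and that one linear functional of it be non-zero. The second fact follows from the positivity of the coefficients. The singular exponent $\pi/\theta(t)$ then varies with $t$, and this creates logarithms of every degree.

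We use the uniformisation of the kernel curve and the conformal gluing of [14, 20, 21, 10]. The expansion at the critical point is inspired by Elvey Price, Nessmann and Raschel [12], who found logarithmic terms in an explicitly solvable quadrant model.

Section 2 contains definitions and two elementary lemmas, and Section 3 states the results. Section 4 describes the kernel curve. In Section 5 we continue the series up to the critical point, and in Section 6 we expand it there. The proof is completed in Section 7. Section 8 lists what remains open.

## 2. Preliminaries

A *model* is a set $\mathcal S\subset\{\bar1,0,1\}^3\setminus\{000\}$, where $\bar 1=-1$, with a weight $w_{ijk}>0$ on each step. It is *unweighted* if all weights are 1. Put
$$S(x,y,z)=\sum_{ijk\in\mathcal S}w_{ijk}\,x^iy^jz^k .$$
For $a\in\mathbb N^3$, let $O_a(x,y,z;t)$ count the weighted octant walks starting from $a$, by endpoint and length. We write $O=O_{000}$.

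The model *reaches the interior* if some octant walk from the origin ends at a point with three positive coordinates. This holds if there is a positive step in each direction and every step occurs in some octant walk. Repeating such a walk, one reaches a point $b\ge a$ for any given $a$.

### 2.1. The projection and its group

The *projection* of the model is
$$P(x,y)=S(x,y,1)=\frac{A_-(y)}x+A_0(y)+xA_+(y)=\frac{B_-(x)}y+B_0(x)+yB_+(x).$$
We call it *regular* if its exponents generate $\mathbb Z^2$ and contain the origin in the interior of their convex hull. Then $P$ has a unique minimiser $(x_c,y_c)$ on $\mathbb R_{>0}^2$, and we put $\lambda=P(x_c,y_c)$. The *group* of the projection is generated by
$$\phi(x,y)=\Big(\frac{A_-(y)}{xA_+(y)},\,y\Big),\qquad \psi(x,y)=\Big(x,\,\frac{B_-(x)}{yB_+(x)}\Big).$$

### 2.2. A functional equation

Appending one step to a walk gives
$$xyz(1-tS)\,O_a=x^{a_1+1}y^{a_2+1}z^{a_3+1}-N_1(y,z)-N_2(x,z)-N_3(x,y).\tag{1}$$
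Here $N_i$ counts, with a factor $xyz$, the walks that leave the octant at their last step and whose first negative coordinate is then the $i$th. These series have non-negative coefficients. If $x,y,z,t>0$ and $tS(x,y,z)<1$, then $O_a$ converges, and (1) gives
$$N_i\le x^{a_1+1}y^{a_2+1}z^{a_3+1}.\tag{2}$$

### 2.3. Two lemmas on series

**Lemma 1.** *Let $g(\sigma)$ solve a non-trivial linear differential equation with polynomial coefficients for small $\sigma>0$. Assume that it has an asymptotic expansion $\sum_\beta c_\beta(\log\sigma)\,\sigma^\beta$, where the $c_\beta$ are polynomials and only finitely many of the real exponents $\beta$ lie below any given bound. Then the degrees of the $c_\beta$ are bounded.*

*Proof.* Repeated integration turns the equation into an integral equation, and expansions can be integrated termwise. So the formal series $\hat g$ also solves the equation.

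Write $L=\log\sigma$. These formal series lie in the field of Hahn series in $\sigma$ over $\mathbb C(L)$, whose constants for $\sigma\partial_\sigma+\partial_L$ are $\mathbb C$. Hence the formal solutions form a finite-dimensional space. This space is stable under $\partial_L$, so $\partial_L^k\,T(\partial_L)\hat g=0$ for some $k$ and some polynomial $T$ with $T(0)\neq0$. As $T(\partial_L)$ is injective on polynomials, $\partial_L^k\hat g=0$. ∎

Let $p>0$ and $\tau=1-t$. A series $f=\sum f_nt^n$ with $f_n\ge0$, convergent for $|t|<1$, is *$p$-smooth* if, as $\tau\to0^+$, it is a polynomial in $\tau$ up to an error $o(\tau^p)$ when $p\notin\mathbb Z$, or $O(\tau^p)$ when $p\in\mathbb Z$.

**Lemma 2.** *If $f$ is $p$-smooth and $0\le g_n\le Cf_n$, then $\sum g_nt^n$ is $p$-smooth.*

*Proof.* Put $\rho_k(n,\tau)=(-1)^k\big((1-\tau)^n-\sum_{j<k}\binom nj(-\tau)^j\big)$. This lies in $[0,\binom nk\tau^k]$, and $\rho_k/\tau^k\to\binom nk$. By induction on $k$ and Fatou's lemma, $p$-smoothness implies $\sum_n f_n\binom nk<\infty$ for all $k\le p$. For $p\in\mathbb Z$ this condition is equivalent to $p$-smoothness. For $p\notin\mathbb Z$ it becomes equivalent once we add $\sum_n f_n\rho_{\lfloor p\rfloor+1}(n,\tau)=o(\tau^p)$. Both conditions pass from $f$ to $g$. ∎

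## 3. Summary of the results

Assume that the projection is regular, and define
$$\mathcal D=\{(x,y)\in\mathbb R_{>0}^2:\ S(x',y',z')<\lambda\ \text{ for some } x'\ge x,\ y'\ge y,\ z'>0\}.$$
Let $X^*=\sqrt{A_-(1)/A_+(1)}$ and $Y^*=\sqrt{B_-(1)/B_+(1)}$. These minimise $P(x,1)$ and $P(1,y)$ respectively.

**Theorem 3.** *Consider a weighted model that reaches the interior, and whose projection is regular with an infinite group. Assume that:*

1. *$\partial_zS(x_c,y_c,1)>0$;*
2. *$\mathcal D$ contains $(1,1)$, contains $(1,Y^*)$ if $x_c<1$, and contains $(X^*,1)$ if $y_c<1$.*

*Then $O(1,1,1;t)$ is not D-finite. More precisely, it continues analytically along the upper side of the segment $(0,1/\lambda)$, and its expansion at $1/\lambda$ contains arbitrarily high powers of $\log(1-\lambda t)$.*

The coordinates may of course be permuted. The theorem also applies to any specialisation $O(x_0,y_0,z_0;t)$ with positive arguments, since these can be absorbed in the weights.

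Condition (1) implies $(x_c,y_c)\in\mathcal D$. Hence **Condition (2) is automatic when $x_c,y_c\ge1$.** This case alone gives the following corollary, proved in the appendix. The *mirror images* of a model are the eight models obtained by changing the signs of some coordinates.

**Corollary 4.** *(a) Suppose that the three projections of a model are regular with infinite groups, and that the three derivatives as in Condition (1) are non-zero. If all mirror images reach the interior, then at least three of the eight have a non-D-finite length generating function.*

*(b) More than 800 000 of the 11 074 225 unweighted models listed in [3] have a non-D-finite length generating function.*

The bound in (b) is crude. It ignores all cases with $x_c<1$ or $y_c<1$, such as the following one.

**Example 5 (a subdominant singularity).** Take $\mathcal S=\{101,011,110,001,\bar1\bar1\bar1\}$. This model is three-dimensional and not Hadamard in the sense of [3]. Its projection $P=x+y+xy+1/(xy)+1$ has an infinite group [6].

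We have $x_c=y_c\approx0.819$, the positive root of $x^4+x^3=1$, and $\lambda\approx4.80$. Moreover $\partial_zS(x_c,y_c,1)\approx1.15$, $X^*=Y^*=1/\sqrt2$, and
$$\min_zS(1,1,z)=1+2\sqrt3<\lambda .$$
So Theorem 3 applies. The drift $(1,1,2)$ points into the octant, so the number of walks is asymptotic to $\kappa\,5^n$. The obstruction to D-finiteness is invisible in this estimate.

**Example 6 (a rational exponent).** Take
$$\mathcal S=\{111,\,110,\,1\bar11,\,\bar110,\,\bar101,\,\bar100,\,0\bar11,\,0\bar1\bar1\}.$$
Then $P=2xy+x/y+y/x+2/x+2/y$, $x_c=y_c=1$ and $\partial_zS(1,1,1)=3$.

The Jacobian matrix of $\phi\psi$ at $(1,1)$ is $-\mathrm{Id}$. If the group were finite, $\phi$ and $\psi$ would therefore commute. But $\phi\psi(1,2)$ and $\psi\phi(1,2)$ have first coordinates $5/6$ and $8/9$. So Theorem 3 applies, although the singular exponent $p$ defined below equals 2.

## 4. The kernel curve

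Replace $w_{ijk}$ by $w_{ijk}x_c^iy_c^j/\lambda$. From now on $P(1,1)=\lambda=1$ and $\nabla P(1,1)=0$. The series to be studied is $O(x_0,y_0,1;t)$, with $(x_0,y_0)=(1/x_c,1/y_c)$.

Condition (1) now reads $\partial_zS(1,1,1)>0$. Condition (2) says that $\mathcal D$ contains $(x_0,y_0)$, contains $(x_0,Y^*)$ if $x_0>1$, and contains $(X^*,y_0)$ if $y_0>1$. Here $Y^*=\sqrt{B_-(x_0)/B_+(x_0)}$, and similarly for $X^*$.

Put $F(x)=N_2(x,1)$, $G(y)=N_1(y,1)$ and $s_a(x,y)=x^{a_1+1}y^{a_2+1}-N_3(x,y)$. Then
$$xy(1-tP)\,O_a(x,y,1;t)=s_a(x,y)-F(x)-G(y).\tag{3}$$
By Condition (1), there are $\epsilon>0$ and $z'<1$ with $(1+\epsilon)S(1+\epsilon,1+\epsilon,z')<1$. We call *source* any bounded holomorphic function on the polydisc $|x|,|y|,|t|<1+\epsilon$. The bound (2) gives three facts.

- Each $s_a$ is a source, and $s_a\to x^{a_1+1}y^{a_2+1}$ uniformly as $a_3\to\infty$.
- The function $s_a$ is holomorphic near every $(x,y,t)$ such that $|t|\le1$ and $(|x|,|y|)$ is bounded coordinatewise by a point of $\mathcal D$.
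- For $|t|<1$, the series $F$ and $G$ converge near the closed unit disc. Moreover $F+G=s_a$ on the curve $xy(1-tP)=0$ near the closed unit bidisc.

### 4.1. Uniformisation

We recall classical facts, proved in this generality in [10, Sections 1–2] (see also [14, 20]). Let $0<t<1$. The closure $E_t\subset\mathbb P^1\times\mathbb P^1$ of the curve $xy(1-tP)=0$ is smooth of genus one. The discriminant
$$\Delta(x)=x^2\big((1/t-B_0)^2-4B_+B_-\big)$$
has four simple real zeros in $\mathbb P^1$, with $-1<x_1<x_2<1<x_3$ and $|x_4|>1$. It is negative on the *cuts* $(x_1,x_2)$ and $(x_3,x_4)$, which lie inside and outside the unit circle respectively. For $|x|=1$, one root $y$ lies inside the unit circle and the other outside. The same holds with $x$ and $y$ exchanged.

The positive real points of $E_t$ form an *oval* around $(1,1)$. The curve has a uniformisation $(x(\omega),y(\omega))$ with a rectangular lattice. We normalise it as follows.

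- The periods are $2\pi$ and $2i\Lambda$, with $\Lambda>0$, and the oval is the line $\Im\omega=\Lambda$.
- We have $x(-\omega)=x(\omega)$. The lines $\Re\omega=0$ and $\Re\omega=\pi$ map onto $[x_1,x_2]$ and $[x_3,x_4]$.
- We have $y(2\theta-\omega)=y(\omega)$, where $0<\theta<\pi$ and $\theta+i\Lambda$ is the lowest point of the oval. The line $\Re\omega=\theta$ maps onto $[y_1,y_2]$.

Both $\Lambda$ and $\theta$ are real-analytic in $t$. Let $\Pi$ be the strip $0\le\Re\omega\le\theta$.

**Lemma 7.** *Let $0\le\Re\omega\le\pi$.*

*(a) We have $|y(\omega)|\le|y(-\omega)|$. In the open strip the inequality is strict and $y$ has no pole.*

*(b) If $|x(\omega)|=1$, then $|y(\omega)|<1$.*

*(c) If $\Re\omega\ge\theta$ and $|x(\omega)|\le1$, then $|y(\omega)|<1$.*

*(d) At every point of $\Pi$, either $|x|<1$ or $|y|<1$.*

*The symmetric statements hold in the strip $\theta-\pi\le\Re\omega\le\theta$.*

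*Proof.* (a) This is essentially in [14, Chapter 5]. Assume first that all nine coefficients of $P$ are positive. The two roots $y$ have equal moduli exactly when $H(x)=(1/t-B_0)^2/(4B_+B_-)$ lies in $[0,1]$.

The numerator of $H$ has a zero in $(0,1)$ and one in $(1,\infty)$. At these zeros $\Delta<0$, so there is one on each cut. Since $H=1$ at the ends of the cuts, $H$ takes each value of $(0,1)$ twice on each cut. As $\deg H\le4$, the moduli differ off the cuts. The lower half of the oval shows which one is smaller.

The general case follows by continuity, and strictness by the maximum principle. A pole of $y$ in the open strip would make both roots infinite, which is impossible off the branch points.

(b) This follows from (a).

(c) The region considered avoids the line $\Re\omega=\pi$. On its boundary, either $|x|=1$ or $\Re\omega=\theta$, so $|y|<1$ there. Apply the maximum principle.

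(d) By (b) and its symmetric statement, the set where $|x|\ge1$ and $|y|\ge1$ is open and closed in $\Pi$. It does not meet the left edge. ∎

### 4.2. The critical point

Put $\tau=1-t$ and $Q=e^{-2\Lambda}$.

**Lemma 8.** *The functions $Q$ and $\theta$ are holomorphic at $\tau=0$, where $Q$ has a simple zero and $0<\theta<\pi$. The functions $x(\omega)$, $y(\omega)$ extend meromorphically to $\tau=0$, and Lemma 7(a), (b), (d) remains true there. In terms of $u=e^{i\omega}$ and $v=Q/u$, both $x$ and $y$ are holomorphic near $(u,v)=(0,0)$, with*
$$x=1-c(u+v)+\cdots,\qquad y=1-c'(e^{-i\theta}u+e^{i\theta}v)+\cdots,\qquad c,c'>0.\tag{4}$$

*Proof.* At $t=1$, the only solution of $P=1$ on the unit torus is $(1,1)$, and it is a non-degenerate critical point. Hence $x_2$ and $x_3$ are the two values of a holomorphic function of $\pm\sqrt\tau$, equal to 1 at the origin with non-zero derivative. The zeros $x_1$ and $x_4$ remain simple and on opposite sides of the unit circle.

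The function $x$ is a Möbius transform of Tate's function
$$\mathfrak p(u)=\sum_{n\in\mathbb Z}\frac{Q^nu}{(1-Q^nu)^2}.$$
Thus $\xi=(x-x_4)/(x-x_1)$, with the obvious change if $x_4=\infty$, equals $\kappa\,(\mathfrak p(u)-\mathfrak p(-1))$ for some $\kappa(t)$. We have $\mathfrak p(-1)=-\frac14+O(Q)$ and $\mathfrak p(\pm\sqrt Q)=\pm2\sqrt Q+O(Q)$. Therefore
$$\Big(\frac{\xi(x_2)-\xi(x_3)}{\xi(x_2)+\xi(x_3)}\Big)^2=64\,Q+O(Q^2).$$
The left side is holomorphic in $\tau$ with a simple zero, and the right side is holomorphic in $Q$. Hence $Q$ and $\kappa$ are holomorphic in $\tau$. Since $\mathfrak p=u+v+\cdots$, we obtain the claims for $x$. The same argument applies to $y$, with $ue^{-i\theta}$ in place of $u$.

The value $x(\theta)$ is the double root above $y_1$, so it is holomorphic in $\tau$, and $\theta$ has a limit. If this limit were $0$ or $\pi$, then at $\tau=0$ the function $y$ would be even in $\omega$, hence rational in $x$. This is impossible, as $\Delta$ is not a square. The implicit function theorem now shows that $\theta$ is holomorphic.

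Finally, at $\tau=0$ neither $x$ nor $y$ takes the value 1 for finite $\omega$. So the proofs of Lemma 7(a), (b), (d) carry over. ∎

**Lemma 9.** *The function $\theta$ is not constant.*

*Proof.* This is a standard argument, going back to Manin. The map $\phi\psi$ acts on $E_t$ as the translation by $\pm2\theta$, and defines a section of the Jacobian of this family. By Lemma 8 the $j$-invariant is not constant, so the monodromy group has finite index in $SL_2(\mathbb Z)$. Hence some loop sends the class $e$ of the oval to a class $e'\ne e$.

If $\theta$ is constant, continuation along this loop shows that $(\theta/\pi)(e'-e)$ is an integral class. Then $\theta/\pi\in\mathbb Q$, and $\phi\psi$ has the same finite order on all the curves $E_t$. The group is then finite, a contradiction. ∎

We shall use the notation
$$\nu=\frac\pi\theta,\qquad p=\nu|_{\tau=0}>1,\qquad\delta=\nu-p,\qquad q=Q^\nu,\qquad\sigma=\sqrt\tau .$$
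Let $r\ge1$ be the order of $\delta$ at $\tau=0$. It is finite by Lemma 9.

## 5. The boundary series

### 5.1. An integral formula

At $\tau=0$, consider two closed subsets of $\Pi$: the union of the left edge and $\{|y|\ge1\}$, and the union of the right edge and $\{|x|\ge1\}$. They are disjoint by Lemma 7(d). By (4), for large $|\Im\omega|$ they lie on opposite sides of any vertical line close to $\Re\omega=\theta/2$.

We can thus cut $\Pi$ along a polygonal contour $\gamma$, possibly with several components, into a *left region* containing the first set and a *right region* containing the second. We require that $\gamma$ be such a vertical line for $|\Im\omega|\ge h$, where $h$ is large and fixed. We orient it as the boundary of the left region.

For small $\tau>0$, we keep the part $\gamma_0$ of $\gamma$ with $|\Im\omega|\le\Lambda$ and extend it $2i\Lambda$-periodically. We still call the result $\gamma$. By continuity and (4), we have $|x|<1$ on the closed left region and $|y|<1$ on the closed right region. We may perturb $\gamma$ to avoid the finitely many points at which we evaluate functions below. Define
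$$R(\omega)=\begin{cases}F(x(\omega))&\text{in the left region,}\\-G(y(\omega))&\text{in the right region.}\end{cases}$$
We write $s(\omega)$ for $s_a(x(\omega),y(\omega))$, and $W(\omega)=\cos\nu\omega$.

**Proposition 10.** *For $\omega_1,\omega_2\in\Pi\setminus\gamma$,*
$$R(\omega_1)-R(\omega_2)=\frac1{2\pi i}\int_\gamma s(\omega)\;d\log\frac{W(\omega)-W(\omega_1)}{W(\omega)-W(\omega_2)}.\tag{5}$$

*Proof.* By continuity we may assume that $\omega_1$ and $\omega_2$ are interior points. As $W$ is injective in the open strip, they are the only poles of the form, with residues $1$ and $-1$. The form decays exponentially, and $R$ is bounded.

Apply the residue theorem to $R$ times this form in each region. The edges of $\Pi$ contribute nothing, because the integrand is invariant under $\omega\mapsto-\omega$ on the left and under $\omega\mapsto2\theta-\omega$ on the right. The jump of $R$ across $\gamma$ is $F+G=s$. ∎

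### 5.2. Analytic continuation

Let $\omega_1^0$ be a point with $x=x_0$ in the strip $0\le\Re\omega\le\pi$. Let $\omega_2^0$ be a point with $y=y_0$ in the strip $\theta-\pi\le\Re\omega\le\theta$. For small $\sigma>0$, each of them is of one of two types.

- If $x_0\ne1$, then $\omega_1^0$ is holomorphic in $\sigma$ at 0. We call such a point *finite*.
- If $x_0=1$, then $\omega_1^0=i\Lambda+\eta_1^0$, with $\eta_1^0$ real and holomorphic in $\sigma$. We call such a point *critical*.

In the second case, the symmetry of $x$ in $(u,v)$ and (4) show that $u+v$ is a holomorphic function of $\tau$ vanishing at 0. So $\cos\eta_1^0=(u+v)/(2\sqrt Q)$ is odd in $\sigma$. The same applies to $\omega_2^0$. Thus, for critical points,
$$\eta_1^0=\tfrac\pi2+(\text{odd in }\sigma),\qquad\eta_2^0=\theta-\tfrac\pi2+(\text{odd in }\sigma).\tag{6}$$

**Proposition 11.** *The series $g(t)=x_0y_0(1-tP(x_0,y_0))\,O(x_0,y_0,1;t)$ continues analytically along the upper side of $(0,1)$. For small $\sigma>0$, and for a suitable choice of $\omega_1^0,\omega_2^0$,*
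$$g=(\text{holomorphic in }\sigma)-\big(R(\omega_1)-R(\omega_2)\big).$$
*Here $\omega_i\in\Pi$ is obtained from $\omega_i^0$ by the reflections $\omega\mapsto-\omega$ and $\omega\mapsto2\theta-\omega$, modulo $2i\Lambda$.*

*Proof.* We use (3) with $a=000$. The term $s(x_0,y_0)$ is holomorphic near $|t|\le1$, by Condition (2). We treat $F(x_0)$; the term $G(y_0)$ is symmetric.

For $\Im t>0$, let $Y(t)$ be the root of $tP(x_0,y)=1$ with the smaller modulus. It is holomorphic, extends continuously to real $t$, and satisfies $|Y|\le Y^*$. Consider the points of $E_t$
$$e_0=(x_0,Y),\quad e_1=\phi(e_0),\quad e_2=\psi(e_1),\quad\dots$$
Put $H_j=F(x(e_j))$ for even $j$ and $H_j=G(y(e_j))$ for odd $j$. Let
$$f_j=\sum_{i<j}(-1)^is(e_i)+(-1)^jH_j .$$
Note that $f_j=f_{j+1}$ when $e_j$ lies in or near the closed unit bidisc.

Let $t\in(0,1)$. By Lemma 7(a), the point $e_0$ lies in the strip $0\le\Re\omega\le\pi$. The successive reflections in the edges of $\Pi$ bring it into $\Pi$ after some number $k$ of steps. For $j\le k$, the point $e_j$ lies in $0\le\Re\omega\le\pi$ if $j$ is even, and in $\theta-\pi\le\Re\omega\le\theta$ if $j$ is odd. By Lemma 7(a), the moduli of the coordinates do not increase from $e_0$ to $e_k$.

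Suppose first that $x_0>1$. Then $s$ is holomorphic at $e_0,\dots,e_k$, also in the limit $t=1$, because $(x_0,Y^*)\in\mathcal D$. Let $j$ be the least index for which the argument of $H_j$ has modulus at most 1. By Lemma 7(d), $j\le k+1$. The function $f_j$ is holomorphic in an upper half-neighbourhood of $t$, and continuous up to the real axis.

The index $j$ is locally constant in $t$, except where this modulus equals 1. There $e_j$ lies in the closed bidisc by Lemma 7(b), so that $f_j=f_{j+1}$ nearby. Hence these local functions glue together. For small $t$ we have $j=1$, and $f_1=F(x_0)$ by (3). This continues $F(x_0)$.

If $x_0\le1$, no continuation is needed and we take $j=0$.

In both cases, if $j<k$ then Lemma 7(c) puts $e_j,\dots,e_k$ in the closed bidisc, so $f_j=f_k$. For $t$ near 1, we use the relation $F+G=s$ once more at $e_k$ if necessary. We find that $F(x_0)$ is $R(\omega_1)$ plus a signed sum of values $s(e_i)$ with $i\le k$, where $\omega_1\in\Pi$ is the parameter of $e_k$.

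The points $e_i$ are holomorphic in $\sigma$, and $k$ can be taken constant for small $\sigma>0$. So the signed sum is holomorphic in $\sigma$. ∎

## 6. Expansion at the critical point

### 6.1. The amplitudes of a source

Let $s$ be a source. By (4), near each of the lines $\Im\omega=\pm h$ it has a Fourier expansion $\sum_{k\in\mathbb Z}c_k^\pm(\tau)e^{ik\omega}$, whose coefficients are holomorphic at $\tau=0$. For $n\ge1$, the termwise primitive of $s(\omega)\sin n\nu\omega$ is
$$\Phi_n^\pm(\omega)=-\frac12\sum_kc^\pm_k\Big(\frac{e^{i(k+n\nu)\omega}}{k+n\nu}-\frac{e^{i(k-n\nu)\omega}}{k-n\nu}\Big).$$
Let $\omega_\pm$ be the points of $\gamma$ at heights $\pm h$. The *$n$th amplitude* of $s$ is
$$\alpha_n(s)=\int_{\gamma\cap\{|\Im\omega|\le h\}}s(\omega)\sin n\nu\omega\,d\omega-\Phi_n^+(\omega_+)+\Phi_n^-(\omega_-).\tag{7}$$
This value does not change if we increase $h$, up to $\Lambda$. As a function of $\tau$, it is holomorphic at 0 if $np\notin\mathbb Z$. In all cases $\delta\alpha_n(s)$ is holomorphic.

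If $s$ is a polynomial in $x$ alone, then $\alpha_n(s)=0$. Indeed, by Lemma 7(a) we can move the contour to the line $\Re\omega=0$, where the integrand is odd. The same holds for polynomials in $y$ alone, since $\sin n\nu\omega$ is also odd about $\theta$.

### 6.2. The expansion

For a finite point $\omega$ and a critical point $i\Lambda+\eta$, put
$$\mathcal E_n(\omega)=\cos(n\nu\omega)\,\frac{q^n}{1-q^n},\qquad\mathcal E_n(i\Lambda+\eta)=\cos(n\nu\eta)\,\frac{q^{n/2}}{1-q^n}.$$
These quantities are unchanged by the reflections of Proposition 11.

**Proposition 12.** *Let $\omega_1,\omega_2\in\Pi$ be finite or critical. As $\sigma\to0^+$ we have, to all orders,*
$$R(\omega_1)-R(\omega_2)\sim a_0(\sigma)+\frac{2\nu}{\pi i}\sum_{n\ge1}\alpha_n(s)\big(\mathcal E_n(\omega_1)-\mathcal E_n(\omega_2)\big),\tag{8}$$
*where $a_0$ is a formal Laurent series. If $\omega_1$ and $\omega_2$ are holomorphic in $\tau$, then $a_0$ is a Laurent series in $\tau$.*

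*Proof.* Fix a large integer $M$, and call *negligible* any term that is $O(\sigma^{M/2-4r-1})$. Recall that $e^{-\Lambda}\asymp\sigma$. We take $h$ large enough that the finite points satisfy $|\Im\omega_i|<h-1$.

*Step 1: flattening the source.* Near $(u,v)=(0,0)$, write
$$s=c_0(\tau)+\sum_{k\ge1}\big(c_k(\tau)u^k+c_{-k}(\tau)v^k\big).$$
By (4) and the symmetries of $x$ and $y$, the function $u^k+v^k$ is holomorphic in $(x,\tau)$, and $e^{-ik\theta}u^k+e^{ik\theta}v^k$ is holomorphic in $(y,\tau)$. The $k$th term of $s$ is a linear combination of these two functions. The determinant of this system is $2i\sin k\theta$, which vanishes to order at most $r$ at $\tau=0$.

We do this for $k<M$, and truncate the Taylor series in $x-1$ and $y-1$. We obtain polynomials $U(x)$ and $V(y)$, with coefficients in $\tau^{-r}\mathbb C\{\tau\}$, such that $\tilde s=s-U-V$ has the following property: $\tau^r\tilde s$ contains only monomials $u^kv^l$ with $k+l\ge M$. Hence on $\gamma$,
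$$|\tilde s(\omega)|\le C\tau^{-r}e^{-M\operatorname{dist}(\Im\omega,\,2\Lambda\mathbb Z)}.\tag{9}$$
Replacing $(F,G,s)$ by $(F-U,G-V,\tilde s)$ preserves (5) and the amplitudes. It changes $R(\omega_i)$ by a Laurent series. So we may work with $\tilde s$.

*Step 2: the outer periods.* For $\pm\Im\omega>|\Im\omega_i|$,
$$d\log\big(W(\omega)-W(\omega_i)\big)=\mp i\nu\Big(1+2\sum_{n\ge1}\cos(n\nu\omega_i)\,e^{\pm in\nu\omega}\Big)d\omega .$$
The constant terms cancel in (5). Truncate the sum at an index $N$ with $Np>M+1$. On the part of $\gamma$ where $|\Im\omega|\ge\Lambda$, the remainder is $O(e^{-N\nu(|\Im\omega|-\Lambda)})$, since the poles stay away from $\gamma$. By (9), its contribution is negligible.

Put $J_n=\int_{\gamma_0}\tilde s\sin n\nu\omega\,d\omega$. Summing over the translates $\gamma_0+2ij\Lambda$ with $j\ne0$ gives geometric series in $q^n$. So the part of (5) attached to $\omega_i$ receives
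$$\frac{2\nu}{\pi i}\sum_{n\le N}J_n\cos(n\nu\omega_i)\frac{q^n}{1-q^n}.\tag{10}$$

*Step 3: the central period, for a finite point.* The integral over $|\Im\omega|\le h$ is $\tau^{-r}$ times a holomorphic function of $\sigma$.

On $h\le\Im\omega\le\Lambda$, expand the integrand in monomials $u^kv^le^{in\nu\omega}$, with $n\ge0$ and $k+l\ge M$. Those with $l\ge M/2$ are negligible, because $|v|\le e^{-\Lambda}$. For the others, $k-l+n\nu\ge1$, and we can extend the integral to $+i\infty$ with a negligible error. The result is again $\tau^{-r}$ times a holomorphic function of $\sigma$.

The lower end is similar. If $\omega_i$ is holomorphic in $\tau$, so are all these functions.

*Step 4: the central period, for a critical point.* On $\gamma_0$ we have
$$d\log\big(W(\omega)-W(\omega_i)\big)=\Big(2\nu\sum_{n\le N}e^{in\nu\omega_i}\sin n\nu\omega+O\big(e^{-N\nu(\Lambda-|\Im\omega|)}\big)\Big)d\omega .$$
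The error term is negligible by (9). Adding the main terms to (10) gives $\frac{2\nu}{\pi i}\sum_{n\le N}J_n\mathcal E_n(\omega_i)$, because for $\omega_i=i\Lambda+\eta$,
$$\tfrac12e^{in\nu\omega_i}+\cos(n\nu\omega_i)\frac{q^n}{1-q^n}=\cos(n\nu\eta)\frac{q^{n/2}}{1-q^n}.$$

*Step 5: replacing $J_n$ by $\alpha_n$.* Apply (7) to $\tilde s$ with $h=\Lambda$. For fixed $n$, the denominators $k\pm n\nu$ have modulus at least a constant times $\tau^r$. Hence
$$J_n-\alpha_n(s)=O\big(\tau^{-2r}e^{(n\nu-M)\Lambda}\big).$$
As $\mathcal E_n(\omega_i)=O(e^{-n\nu\Lambda})$, the product is negligible. Since $M$ is arbitrary, (8) follows. ∎

## 7. Proof of Theorem 3

It remains to show that the sum in (8) does not vanish. We first treat the amplitude $\alpha_1$, and then its cofactor.

### 7.1. The first amplitude is non-zero

For a source $s$, let $\ell(s)$ be the value at $\tau=0$ of $\alpha_1(s)$ if $p\notin\mathbb Z$, and of $\delta\alpha_1(s)$ if $p\in\mathbb Z$. By (7), the linear form $\ell$ is continuous for uniform convergence.

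**Lemma 13.** *There are $i,j\ge1$ such that $\ell(x^iy^j)\ne0$.*

*Proof.* It suffices to find a polynomial $s$ divisible by $xy$ with $\ell(s)\ne0$. We work at $\tau=0$.

If $p\in\mathbb Z$, only the resonant terms of (7) contribute. They show that $2\ell(s)$ is the coefficient of $u^p$ in $s$ minus the coefficient of $v^p$. For $s=xy(x-1)^{p-1}(y-1)$, this is a non-zero multiple of $\sin\theta$, by (4).

If $p\notin\mathbb Z$, take $s=x^2(x-1)^{2m}\cdot xB_+(x)\,y$ with $2m>p$. Then $\ell(s)$ is a convergent integral over $\gamma$. The function $xB_+(x)y$ equals a polynomial in $x$ plus $\pm\frac12\sqrt{\Delta(x)}$, so $s$ has no pole on the line $\Re\omega=0$. By Lemma 7(a) we can move $\gamma$ to this line. We get
$$\ell(s)=\pm\int_0^\infty x^2(x-1)^{2m}\sqrt{\Delta(x)}\,\sinh(p\eta)\,d\eta,\qquad x=x(i\eta).$$
Here $x\in(x_1,1)$, so $\Delta(x)<0$. The integrand has constant argument, and $\ell(s)\ne0$. ∎

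**Proposition 14.** *We have $\ell(s_{000})\ne0$. In particular, $\alpha_1(s_{000})$ is not identically zero.*

*Proof.* Fix a large $\eta$, and let $x_*=x(i\eta)$ and $y_*=y(\theta+i\eta)$, evaluated at $\tau=0$. Both lie in $(0,1)$, so $P(x_*,y_*)>1$. Put $O_a^*(t)=O_a(x_*,y_*,1;t)$.

For small $\tau$, the points $\omega_1,\omega_2$ on the two edges of $\Pi$ with $x=x_*$ and $y=y_*$ are holomorphic in $\tau$. At $\tau=0$ we have $\cos\nu\omega_1-\cos\nu\omega_2=2\cosh p\eta\ne0$. By (3) and (8), $O_a^*$ is asymptotic to a Laurent series in $\tau$ plus $\sum_{m\ge1}b_mq^m$. Here $b_1$ is $\alpha_1(s_a)$ times a unit. Each $\delta b_m$ is holomorphic, and $b_m$ itself is holomorphic unless $mp\in\mathbb Z$.

Now $q$ is $\tau^pe^{\delta\log\tau}$ times a unit. So for $m\ge2$, the term $b_mq^m$ is a Laurent series up to an error $O(\tau^{2p}|\log\tau|)$. Looking at $m=1$, we find a Laurent polynomial $T$ and a constant $C\ne0$ such that
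$$O_a^*=T(\tau)+\begin{cases}C\,\ell(s_a)\,\tau^p+o(\tau^p)&\text{if }p\notin\mathbb Z,\\ C\,\ell(s_a)\,\tau^p\log\tau+O(\tau^p)&\text{if }p\in\mathbb Z.\end{cases}$$

The coefficients of $O_a^*$ tend to 0. Indeed, they are bounded by the probability that the first coordinate, a centred random walk, stays non-negative. So $T$ has no pole, and
$$O_a^*\text{ is $p$-smooth}\iff\ell(s_a)=0 .$$

Suppose that $O_{000}^*$ is $p$-smooth, and let $a\in\mathbb N^3$. Some octant walk, of length $k$ say, goes from the origin to a point $b\ge a$. Concatenating it with translates of walks from $a$ shows that a positive multiple of $t^kO_a^*$ is bounded coefficientwise by $O^*_{000}$. By Lemma 2, $O_a^*$ is $p$-smooth.

Hence $\ell(s_a)=0$ for all $a$. Letting $a_3\to\infty$ gives $\ell(x^{a_1+1}y^{a_2+1})=0$ for all $a_1,a_2\ge0$. This contradicts Lemma 13. ∎

### 7.2. The cofactor is non-zero

By Propositions 11 and 12,
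$$g\sim a_0(\sigma)+\sum_{m\ge1}a_m(\sigma)\,q^{m/2},\qquad a_m\in\sigma^{-2r}\mathbb C[[\sigma]].\tag{11}$$

**Lemma 15.** *One of $a_1$, $a_2$ is non-zero.*

*Proof.* Suppose first that at least one of $\omega_1^0,\omega_2^0$ is critical. Then $a_1$ is a non-zero multiple of $\alpha_1$ times $\cos\nu\eta_1^0$, $\cos\nu\eta_2^0$ or their difference. If this factor vanished identically, we would have
$$\eta_i^0\in(\mathbb Z+\tfrac12)\theta\qquad\text{or}\qquad\eta_1^0\pm\eta_2^0\in2\theta\mathbb Z .$$
Take even parts in $\sigma$, using (6). Each case is either impossible or forces $\theta$ to be constant, contrary to Lemma 9.

Suppose now that both points are finite. Then $a_2$ is a non-zero multiple of $\alpha_1(\cos\nu\omega_1^0-\cos\nu\omega_2^0)$. If it vanishes, then for some integer $k$ and all $t$ near 1,
$$\omega_1^0\pm\omega_2^0=2k\theta.\tag{12}$$

Let $t^*$ be the largest $t<1$ for which $x_0$ is a branch point of $x$ or $y_0$ is a branch point of $y$. It exists, since $x_0$ is a branch point when $1/t=\min_yP(x_0,y)>1$. The identity (12) persists on $(t^*,1)$.

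Expand in $\sqrt{t-t^*}$. If $x_0$ is not a branch point at $t^*$, then $\omega_1^0$ is even in this variable. If it is one, then $t^*$ is a simple zero of $\Delta(x_0)$. In that case $\omega_1^0$ is an element of $\pi\mathbb Z+i\Lambda\mathbb Z$ plus a non-zero odd function. The same holds for $\omega_2^0-\theta$.

The odd part of (12) shows that both points are branch points. The even part then gives $(2k\mp1)\theta\in\pi\mathbb Z$ on an interval. This again contradicts Lemma 9. ∎

### 7.3. Conclusion

Write $q^{1/2}=\sigma^pK(\tau)\,e^{\delta\log\sigma}$, where $K$ is a unit. For $N\ge1$, the coefficient of $(\log\sigma)^N$ in (11) is
$$\frac{\delta^N}{N!}\sum_{m\ge1}m^Na_mK^m\sigma^{mp}.$$
By Lemma 15, the series $a_m\sigma^{mp}$ are not all zero. Their least order $\beta$ is attained for finitely many $m$. The coefficient of $\sigma^\beta$ in the sum is therefore a finite sum $\sum m^N\kappa_m$ with all $\kappa_m\ne0$. It is non-zero for large $N$. Since $\delta\ne0$, logarithms of every large degree occur in (11).

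If $O(x_0,y_0,1;t)$ were D-finite, then $g$ would be too. Its continuation would solve a linear differential equation in $\sigma$ with polynomial coefficients, contradicting Lemma 1. This proves Theorem 3. ∎

## 8. Final comments and questions

Theorem 3 does not settle the full conjecture that an infinite group forces a non-D-finite length generating function. To get an idea of its scope, take a centred model with uncorrelated coordinates of equal variance, and give it a small drift $(d_1,d_2,d_3)$. To first order, our two conditions read
$$d_3>0,\qquad \max(d_1,0)^2+\max(d_2,0)^2<d_3^2 .$$
They hold for one of the three axes in a proportion $\frac34+\frac3{16}(2-\sqrt2)\approx0.86$ of the directions. For unweighted models this is only a heuristic, and we have made no computer count.

We leave the following questions open.

- **Negative drift.** When Condition (1) fails for all three axes, the singularity that we use is expected to lie on another sheet, reached by turning around the dominant singularity. Can this continuation be carried out?
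- **Competing edges.** Condition (2) fails when two edges of the octant become singular at nearly the same time. Can it be removed?
- **Finite projections.** Our method says nothing when the three projections have finite groups. This includes the 19 unsolved models of [3].
- **Excursions.** For walks returning to the origin, the singularity studied here is absent. Is the variation of $\theta$ still visible at their dominant singularity?

## Appendix A. Counting the models

We prove Corollary 4. Say that a model is *of type $z$* if its projection is regular with an infinite group, $x_c,y_c\ge1$, and Condition (1) holds. Types $x$ and $y$ are defined by permuting the coordinates.

For a model of type $z$, the point $(x_c,y_c,1)$ minimises $S$ on $[1,\infty)^3$, and the gradient there has signs $(0,0,+)$. In logarithmic coordinates $S$ is convex, so its gradient is the same at all minimisers. Hence the three types are mutually exclusive.

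If the projection is regular with an infinite group and $\partial_zS(x_c,y_c,1)\ne0$, then some mirror image is of type $z$. Applying this to the three axes proves (a).

For (b), choose a step set uniformly among the $2^{26}$ possibilities. Let $d_{ij}$ be the coefficients of $P$.

*The group.* Suppose that the four corner coefficients are positive. Then $\phi$ and $\psi$ are regular at the four corners of $\mathbb P^1\times\mathbb P^1$. The map $(\phi\psi)^2$ fixes $(0,0)$, where it multiplies $x$ by $d_{11}d_{\bar1\bar1}/(d_{1\bar1}d_{\bar11})$ to first order. So the group is infinite if this ratio is not 1.

A corner coefficient equals 1, 2 or 3 in 3, 3 and 1 ways out of 8. Hence the probability that all four are positive with a ratio different from 1 is
$$\frac{7^4-(9^2+18^2+6^2+9^2+6^2+1)}{8^4}=\frac{1842}{4096}.$$
Such a projection is regular unless $d_{10}=d_{\bar10}=d_{01}=d_{0\bar1}=0$, which has probability $1/4096$.

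*The drift.* Among the five other positions $ij$, the number $k$ of those for which exactly one of the steps $ij1$, $ij\bar1$ is present is binomial with parameters $(5,\frac12)$. It is independent of the corners. Exchanging $ij1$ and $ij\bar1$ preserves $P$, and changes the sign of one non-zero term in $\partial_zS(x_c,y_c,1)$. By Erdős' form of the Littlewood–Offord lemma [13], this derivative vanishes with conditional probability at most $2^{-k}\binom k{\lfloor k/2\rfloor}$. The mean of this bound is $231/512$.

*The total.* The projection is thus regular with an infinite group and a non-zero derivative with probability at least
$$\frac{1842}{4096}\cdot\frac{281}{512}-\frac1{4096}>0.246 .$$
So a proportion at least $\frac38\cdot0.246$ of the step sets have one of the three types.

By [3, Appendix A], at most $2^{19}+3\cdot2^{17}+3\cdot2^{16}$ step sets contain a step that occurs in no octant walk. This is a proportion below $0.017$. The remaining sets of one of the three types reach the interior, so Theorem 3 applies to them. They have dimension at least two, since models of smaller dimension are algebraic. Up to permutations of the coordinates, their number exceeds
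$$\tfrac16\cdot0.075\cdot2^{26}>800\,000 .\qquad∎$$
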